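\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Gibbs sampling of replica permutations at near-linear cost:\\
Rigorous swap counts and an optimal pair proposal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The state update of a replica exchange simulation is a Gibbs sampling step for the permutation that assigns $K$ replicas to $K$ thermodynamic states. Chodera and Shirts approximated this step by $K^3$ to $K^5$ swap attempts between uniformly chosen pairs, a number found by experience. Here, we determine how many attempts are needed in parallel tempering, and in any simulation whose reduced potential is linear in a single parameter. For every ladder of states and every set of replica energies, the relaxation time of uniform pair selection is at most $2K(K-1)\ln(4K)$ attempts. If the ratio of the largest to the smallest ladder spacing is bounded, selecting the pair $(i,j)$ with probability proportional to $1/|i-j|$ lowers the relaxation time to $O(K\log K)$, again for all energies. No fixed distribution over pairs achieves a smaller order. A few relaxation times per iteration recover nearly all of the mixing efficiency of exact independence sampling, however slow the configurational dynamics may be.

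\emph{Keywords: replica exchange, parallel tempering, Gibbs sampling, infinite swapping, spectral gap, Mallows model}
\end{abstract}

\maketitle

\section{Introduction}

Replica exchange simulations~\cite{geyer,hukushima,sugita} help a molecular system cross free energy barriers by letting $K$ copies of it trade thermodynamic states. Chodera and Shirts~\cite{cs} recognized these simulations as a form of \emph{Gibbs sampling}, in which the configurations $X$ and the permutation $S$ of states are updated in turn. They showed numerically that drawing $S$ afresh from $\pi(S|X)$, which they called \emph{independence sampling}, can shorten structural correlation times severalfold. Since there are $K!$ permutations, they approximated the draw by many Metropolis swaps between random pairs. They reported that $K^3$ to $K^5$ attempts appeared sufficient for their systems, and cautioned that other systems might behave differently.

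The cost of this update has since been approached from several directions. Infinite swapping~\cite{dupuis,lu} and replica permutation~\cite{itoh} work with sums over permutations, which grow factorially unless the permutations are restricted. Writing these sums as permanents lowers the cost to $O(2^KK^2)$~\cite{roet}. Randomized algorithms for general permanents run in polynomial time~\cite{jsv}. The fastest we know of takes $\widetilde O(K^3)$ operations~\cite{cgvy}, where the tilde hides logarithms. It includes an $\widetilde O(K^2)$ sampler, but that sampler needs learned weights, which change with the configurations. Non-reversible neighbor exchange~\cite{syed} improves round trip rates without attempting to sample $\pi(S|X)$ independently.

Closely related distributions occur in statistics. For evenly spaced inverse temperatures and energies, $\pi(S|X)$ is the Mallows model with Spearman's $L^2$ distance. Zhong~\cite{zhong} proved that a hit-and-run sampler for this model mixes in $O(\log K)$ sweeps when its coupling is below $1/(16K^2)$, and noted that useful upper bounds for the Metropolis algorithm were open. Truncated dynamic programming~\cite{alimohammadi} has a cost exponential in the displacement retained. For the unweighted analogue, perfect matchings of monotone graphs, Dyer, Jerrum, and M\"uller~\cite{djm} proved polynomial mixing of random swaps. We know of no earlier bound on the swap chain of parallel tempering that holds for all energies.

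Here, we prove such bounds and use them to design a faster update. The uniform pair selection of Ref.~\cite{cs} always relaxes within $2K(K-1)\ln(4K)$ attempts. On a ladder with comparable spacings, a \emph{harmonic} pair selection relaxes within $O(K\log K)$ attempts, and we show that this order is optimal among fixed pair distributions. All results are analytical, and no simulations are reported.

In \emph{Theory} (Section~\ref{sec:theory}), we reduce the problem to an inequality involving three states. \emph{Algorithms} (Section~\ref{sec:alg}) derives the upper bounds and their consequence for a complete simulation. \emph{Model Illustration} (Section~\ref{sec:model}) obtains lower bounds from solvable examples. \emph{Applications} (Section~\ref{sec:app}) identifies the simulations that are covered, and \emph{Discussion} (Section~\ref{sec:disc}) gives recommendations and limitations.

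\section{Theory}
\label{sec:theory}

Our starting point is the Bochner method of Bakry and \'Emery~\cite{bakry}, in the discrete form of Boudou \emph{et al.}~\cite{boudou}, which bounds a spectral gap by expanding the square of the generator. Organizing this expansion by triples of sites follows Caputo~\cite{caputo}; see also Ref.~\cite{fu}. In our problem, individual triples can contribute negative terms. The new step is a cancellation that controls them.

\subsection{Thermodynamic states and permutations}

We consider $K\ge2$ states with reduced potentials
\begin{equation}
u_k(x)=u_0(x)+\lambda_k h(x)+\mathrm{const}_k,\qquad \lambda_1\le\dots\le\lambda_K .
\label{eq:linear}
\end{equation}
In parallel tempering, $\lambda_k$ is the inverse temperature and $h$ is the potential energy. Fix the configurations $X=(x_1,\dots,x_K)$ and put $y_\nu=-h(x_\nu)$. For the analysis only, number the replicas so that $y_1\le\dots\le y_K$. If $\sigma(i)$ denotes the replica in state $i$, the conditional distribution to be sampled is
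\begin{equation}
\pi(\sigma)\propto\exp\Big[\sum_{i=1}^K\lambda_i\,y_{\sigma(i)}\Big].
\label{eq:pi}
\end{equation}
Variances, inner products, and norms refer to this distribution unless stated otherwise.

\subsection{Swap attempts and their relaxation time}

One \emph{attempt} selects a pair of states $i<j$ with a fixed probability $\alpha_{ij}$. It proposes the permutation $\sigma^{ij}$ in which their replicas are exchanged, and accepts by the Metropolis rule. Its transition operator is $P=I-\sum_{i<j}\alpha_{ij}L_{ij}$, where
\begin{equation}
L_{ij}f(\sigma)=\min\{1,\pi(\sigma^{ij})/\pi(\sigma)\}\,[f(\sigma)-f(\sigma^{ij})].
\end{equation}

We call $e=(\sigma,i,j)$ a \emph{link} if $i<j$ and $\sigma(i)<\sigma(j)$. It starts at $\sigma$ and ends at $\sigma^{ij}$. Every swap traverses exactly one link. The forward move is accepted with probability
\begin{equation}
A_e=\exp[-(\lambda_j-\lambda_i)(y_{\sigma(j)}-y_{\sigma(i)})],
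\end{equation}
and the backward move is always accepted. With $w_e=\pi(\sigma)A_e$ and $\Delta_e=f(\sigma^{ij})-f(\sigma)$, the Dirichlet forms are
\begin{equation}
\E_{ij}(f)=\langle f,L_{ij}f\rangle=\sum_{e\text{ on }(i,j)}w_e\Delta_e^2,
\qquad \E=\sum_{i<j}\E_{ij}.
\end{equation}
The \emph{relaxation time} $\tau$, measured in attempts, is the inverse spectral gap of $P$. Equivalently, it is the smallest number for which $\Var f\le\tau\sum\alpha_{ij}\E_{ij}(f)$ for all $f$. We write $\tau_*$ for its supremum over all values of $y_1,\dots,y_K$.

Let $L=\sum_{i<j}L_{ij}$. We will use the following implication, valid for any positive constants $\kappa_{ij}$:
\begin{equation}
\|Lf\|^2\ge\sum_{i<j}\kappa_{ij}\E_{ij}(f)\ \text{ for all }f
\quad\Longrightarrow\quad
\Var g\le\sum_{i<j}\frac{\E_{ij}(g)}{\kappa_{ij}}\ \text{ for all }g.
\label{eq:dual}
\end{equation}
This is the duality familiar from the Brascamp--Lieb inequality~\cite{bl}. To verify it, take $g$ with mean zero and solve $Lf=g$, which is possible because all acceptance probabilities are positive. The Cauchy--Schwarz inequality then gives
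\[
\|g\|^2=\sum_{i<j}\langle g,L_{ij}f\rangle
\le\Big[\sum_{i<j}\frac{\E_{ij}(g)}{\kappa_{ij}}\Big]^{1/2}
\Big[\sum_{i<j}\kappa_{ij}\E_{ij}(f)\Big]^{1/2}
\le\Big[\sum_{i<j}\frac{\E_{ij}(g)}{\kappa_{ij}}\Big]^{1/2}\|g\| .
\]

\subsection{Reduction to three states}

We now expand $\|Lf\|^2$. The diagonal terms sum to $\sum_e w_e(1+A_e)\Delta_e^2$. Operators $L_{ij}$ on disjoint pairs commute and are positive semidefinite, so their cross terms are nonnegative. Every other cross term involves exactly three states.

Choose three states and fix the replicas in the remaining $K-3$. We call the resulting set of six permutations a \emph{cell}, $T$. Each link lies in $K-2$ cells. Within a cell, number the three states and the three replicas $1,2,3$ in increasing order. Let $D_1,D_2$ be the two successive differences in $\lambda$, let $Y_1,Y_2$ be those in $y$, and define
\begin{equation}
p=e^{-D_1Y_1},\quad q=e^{-D_2Y_2},\quad r=e^{-D_1Y_2},\quad s=e^{-D_2Y_1}.
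\end{equation}
These numbers lie in $(0,1]$ and satisfy
\begin{equation}
\ln p\,\ln q=\ln r\,\ln s .
\label{eq:rankone}
\end{equation}
Put $\pi_T=\pi(123)$ and $v_T=\pi_Tpq$. After subtracting $f(123)$, write the values of $f$ on the cell as
\[
f(213)=a,\quad f(132)=b,\quad f(312)=a+b+\xi,\quad f(231)=a+b+\eta,\quad f(321)=c=a+b+\zeta .
\]
Table~\ref{tab:cell} lists all moves. We call $123\to213$ and $123\to132$ the \emph{base links} of the cell. Their contribution to $\E$ is
\begin{equation}
B_T=\pi_T(pa^2+qb^2).
\end{equation}

\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
\hline
$\sigma$ & $\pi(\sigma)/\pi_T$ & swap $(1,2)$ & swap $(2,3)$ & swap $(1,3)$\\
\hline
123 & $1$ & $p;\ a$ & $q;\ b$ & $pqrs;\ c$\\
213 & $p$ & $1;\ -a$ & $qs;\ b+\eta$ & $qr;\ b+\xi$\\
132 & $q$ & $pr;\ a+\xi$ & $1;\ -b$ & $ps;\ a+\eta$\\
312 & $pqr$ & $1;\ -a-\xi$ & $s;\ \zeta-\xi$ & $1;\ -b-\xi$\\
231 & $pqs$ & $r;\ \zeta-\eta$ & $1;\ -b-\eta$ & $1;\ -a-\eta$\\
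321 & $pqrs$ & $1;\ \eta-\zeta$ & $1;\ \xi-\zeta$ & $1;\ -c$\\
\hline
\end{tabular}
\caption{{\bf Moves within one cell.} Each entry gives the acceptance probability, followed by the change in $f$.}
\label{tab:cell}
\end{table}

For each row of the table and each pair of moves in it, multiply $\pi(\sigma)$ by the two acceptance probabilities and the two changes in $f$. If $C_T$ is the sum of these products, then
\begin{equation}
\|Lf\|^2\ge\sum_e w_e(1+A_e)\Delta_e^2+2\sum_TC_T .
\label{eq:expand}
\end{equation}
The six rows contribute to $C_T/v_T$, in order,
\begin{align*}
&ab+rs(pa+qb)c,\\
&-ra(b+\xi)-sa(b+\eta)+qrs(b+\xi)(b+\eta),\\
&-rb(a+\xi)-sb(a+\eta)+prs(a+\xi)(a+\eta),\\
&r(a+\xi)(b+\xi)-rs(\zeta-\xi)(a+b+2\xi),\\
&s(a+\eta)(b+\eta)-rs(\zeta-\eta)(a+b+2\eta),\\
&rs[c(2\zeta-\xi-\eta)+(\zeta-\xi)(\zeta-\eta)].
\end{align*}
Adding them gives
\begin{equation}
C_T/v_T=(1-r-s)ab+r\xi^2+s\eta^2+rs\,(Z+pV_1+qV_2),
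\label{eq:CT}
\end{equation}
where
\begin{gather*}
Z=2\xi^2+2\eta^2+\xi\eta+3\zeta^2-4\zeta(\xi+\eta),\\
V_1=ac+(a+\xi)(a+\eta),\qquad V_2=bc+(b+\xi)(b+\eta).
\end{gather*}

\subsection{Cancellation of the negative terms}

When $r$ and $s$ are small, Eq.~(\ref{eq:CT}) is dominated by $ab$, which can be negative. We absorb this term into a square that spans many cells. For each permutation $\sigma$ and state $i$, define the \emph{net current}
\begin{equation}
J_i(\sigma)=\sum_{e=(\sigma,i,j)}A_e|\Delta_e|-\sum_{e=(\sigma,j,i)}A_e|\Delta_e| .
\end{equation}
Both sums run over links starting at $\sigma$, the first over $j>i$ and the second over $j<i$. This is a weighted divergence, of the kind appearing in the Hodge Laplacian of a graph~\cite{lim}.

Each link appears in two of the currents. Two links that start at the same permutation and share a state lie in a unique cell, where they start at $123$, $213$, or $132$. Their product enters $J_i^2$ with a negative sign only if they are the two base links. Hence
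\begin{equation}
\mathcal J\equiv\sum_{\sigma}\pi(\sigma)\sum_iJ_i(\sigma)^2
=2\sum_e w_eA_e\Delta_e^2+2\sum_Tv_T\big[-|ab|+rs(pU_1+qU_2)\big],
\label{eq:J}
\end{equation}
with $U_1=|ac|+|(a+\xi)(a+\eta)|$ and $U_2=|bc|+|(b+\xi)(b+\eta)|$.

Subtracting Eq.~(\ref{eq:J}) from Eq.~(\ref{eq:expand}) leaves $2v_TR_T$ in each cell, where
\[
R_T=(1-r-s)ab+|ab|+r\xi^2+s\eta^2+rs\,[Z-p(U_1-V_1)-q(U_2-V_2)].
\]
Because $U_1\ge V_1$ and $U_2\ge V_2$, replacing $p$ and $q$ by one can only decrease this expression. Regrouping then gives
\begin{align}
R_T\ge{}&(1-r)(1-s)(ab+|ab|)+(r+s-2rs)|ab|+r(1-s)\xi^2+s(1-r)\eta^2\nonumber\\
&+rs\big[\,|ab|-U_1-U_2+(\xi^2+\eta^2-ab+Z+V_1+V_2)\big].
\label{eq:RT}
\end{align}
The first term is nonnegative. For the last, direct expansion shows that
\[
2(\xi^2+\eta^2-ab+Z+V_1+V_2)=a^2+b^2+c^2+(a+\xi)^2+(a+\eta)^2+(b+\xi)^2+(b+\eta)^2+\Phi,
\]
where $\Phi=(\zeta-\xi)^2+(\zeta-\eta)^2+3(\xi+\eta-\zeta)^2$. Apply $z^2+z'^2\ge2|zz'|$ to the two squares containing $a+\xi$ and $a+\eta$, and to the two containing $b+\xi$ and $b+\eta$. Twice the square bracket in Eq.~(\ref{eq:RT}) is then at least $(|a|+|b|-|c|)^2+\Phi$.

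The quadratic form $\Phi$ has eigenvalues $1$ and $6\pm\sqrt{33}$, all greater than $1/4$. Writing
\begin{equation}
N_T=v_T(r\xi^2+s\eta^2+rs\zeta^2),
\end{equation}
we arrive at
\begin{equation}
\|Lf\|^2\ge\sum_ew_e(1-A_e)\Delta_e^2+\mathcal J+\frac14\sum_TN_T
+\sum_Tv_T\big[2(r+s-2rs)|ab|+rs(|a|+|b|-|c|)^2\big].
\label{eq:sos}
\end{equation}
Every term on the right is nonnegative.

\subsection{Links with high acceptance probability}

The first sum in Eq.~(\ref{eq:sos}) is weak for links with $A_e$ near one. We recover their contribution from $\mathcal J$, using Eq.~(\ref{eq:rankone}).

Fix $0<\epsilon\le1/4$ and a threshold $A_0\in[0,1)$. Call a link \emph{easy} if $A_e>A_0$. In a cell, set $\tilde p=p$ if the first base link is easy and $\tilde p=0$ otherwise, and define $\tilde q$ likewise. Call the cell \emph{exceptional} if it has an easy base link and $\max(r,s)<3\epsilon/2$. We claim that
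\begin{align}
\|Lf\|^2\ge{}&\sum_ew_e\big(1-A_e+2\epsilon A_e\mathbf 1_{e\text{ easy}}\big)\Delta_e^2
+\sum_T\Big[\epsilon\,v_Trs(\tilde pa^2+\tilde qb^2)+\frac14N_T\Big]\nonumber\\
&-\epsilon\sum_{T\text{ exceptional}}\sqrt{pq}\,B_T .
\label{eq:master}
\end{align}

Let $\bar{\mathcal J}\ge0$ be defined like $\mathcal J$, with all easy links omitted from the currents. Then $\mathcal J\ge\epsilon(\mathcal J-\bar{\mathcal J})$. The difference consists of those products in Eq.~(\ref{eq:J}) that involve at least one easy link. Discarding some nonnegative products, and writing $\ell=\tilde p|a|+\tilde q|b|$, we obtain
\[
\mathcal J\ge2\epsilon\sum_{e\text{ easy}}w_eA_e\Delta_e^2
+2\epsilon\sum_{T\text{ with an easy base link}}v_T\big[-|ab|+rs\,\ell|c|\big].
\]
Insert this into Eq.~(\ref{eq:sos}). Cells without an easy base link already contribute at least what Eq.~(\ref{eq:master}) requires. In any other cell, $\max(\tilde p,\tilde q)=\max(p,q)$. Minimizing over $|c|$ gives
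\begin{align*}
(|a|+|b|-|c|)^2+2\epsilon\ell|c|
&\ge2\epsilon\ell(|a|+|b|)-\epsilon^2\ell^2\\
&\ge\epsilon(\tilde pa^2+\tilde qb^2)+2\epsilon\max(p,q)|ab|,
\end{align*}
where we used $\epsilon\le1$ and $\ell^2\le\tilde pa^2+\tilde qb^2+2\min(\tilde p,\tilde q)|ab|$. The total coefficient of $2v_T|ab|$ is therefore at least
\[
\chi=r+s-2rs-\epsilon\,[1-rs\max(p,q)].
\]

Equation~(\ref{eq:rankone}) and the arithmetic--geometric mean inequality imply $\max(p,q)\ge\sqrt{rs}$. The bracket in $\chi$ is thus at most $1-(rs)^{3/2}\le\frac32(1-rs)$. Also, $r+s-2rs\ge(1-rs)\max(r,s)$, since for $r\ge s$ the difference between the two sides is $s(1-r)^2$. It follows that
\[
\chi\ge(1-rs)\,[\max(r,s)-3\epsilon/2],
\]
which is nonnegative unless the cell is exceptional. In an exceptional cell we use $\chi\ge-\epsilon$ and $2v_T|ab|\le\sqrt{pq}\,B_T$. This proves Eq.~(\ref{eq:master}).

\section{Algorithms}
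\label{sec:alg}

We first treat the existing scheme and then the new one. Both use the ordinary replica exchange acceptance rule.

\subsection{Uniform pair selection}

The scheme of Ref.~\cite{cs} takes $\alpha_{ij}=2/[K(K-1)]$.

\medskip\noindent{\bf Result 1.} \emph{For every ladder $\lambda_1\le\dots\le\lambda_K$, uniform pair selection satisfies}
\begin{equation}
\tau_*\le2K(K-1)\ln(4K).
\label{eq:result1}
\end{equation}

To prove this, choose $\epsilon=1/[2\ln(4K)]$ and $A_0=e^{-\epsilon}$ in Eq.~(\ref{eq:master}). For $K\ge2$ we have $\epsilon<1/4$ and $3\epsilon/2<1/e$. The coefficient of $w_e\Delta_e^2$ in the first sum is at least $2\epsilon$ for easy links, and at least $1-e^{-\epsilon}\ge3\epsilon/4$ for all others.

In an exceptional cell, $r,s<1/e$, so $\ln p\,\ln q>1$ by Eq.~(\ref{eq:rankone}). One of $|\ln p|$ and $|\ln q|$ is smaller than $\epsilon$, so the other exceeds $1/\epsilon$. Consequently $\sqrt{pq}<1/(4K)$. Since each link lies in $K-2$ cells, $\sum_TB_T\le K\E$, and the exceptional sum costs at most $\epsilon\E/4$. We conclude that
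\[
\|Lf\|^2\ge\frac{\epsilon}{2}\,\E=\frac{\E}{4\ln(4K)} .
\]
Equation~(\ref{eq:dual}) now gives Eq.~(\ref{eq:result1}).

\subsection{Harmonic pair selection}

Uniform selection rarely proposes nearby states, which may be the only ones able to exchange. Neighbor selection is slow when distant states could exchange as well. To serve both situations, we give comparable weight to every scale of separation:
\begin{equation}
\alpha_{ij}=\frac{1}{Z_K\,(j-i)},\qquad Z_K=\sum_{d=1}^{K-1}\frac{K-d}{d}\le K\ln K .
\label{eq:harmonic}
\end{equation}
The same distribution is used for long-range contacts in Kleinberg's small-world networks~\cite{kleinberg}. To implement it, draw $d$ with probability proportional to $(K-d)/d$, draw $i$ uniformly from $\{1,\dots,K-d\}$, and set $j=i+d$. With a precomputed alias table for $d$, an attempt takes $O(1)$ operations.

For a strictly increasing ladder, define the spacing ratio
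\begin{equation}
\Gamma=\frac{\max_k(\lambda_{k+1}-\lambda_k)}{\min_k(\lambda_{k+1}-\lambda_k)} .
\end{equation}

\medskip\noindent{\bf Result 2.} \emph{There is an absolute constant $C$ such that, for all $y_1,\dots,y_K$ and all $g$,}
\begin{equation}
\Var g\le C\,\Gamma^6\sum_{i<j}\frac{\E_{ij}(g)}{j-i}.
\label{eq:result2}
\end{equation}
\emph{In particular, harmonic selection has $\tau_*\le C\Gamma^6K\ln K$, and uniform selection has $\tau_*\le C\Gamma^6K(K-1)/2$.}

\medskip
For the proof, rescale $\lambda$ and $y$ reciprocally so that all ladder spacings lie in $[1,\Gamma]$. Define
\[
F=\sum_{i<j}(\lambda_j-\lambda_i)\E_{ij},\qquad M=\sum_Tpqrs\,B_T,\qquad N=\sum_TN_T .
\]
Take $A_0=0$, so that every link is easy. Equation~(\ref{eq:master}) then implies
\begin{equation}
\|Lf\|^2\ge\epsilon(\E+M+N)-\epsilon\sum_{T\text{ exceptional}}\sqrt{pq}\,B_T .
\label{eq:alleasy}
\end{equation}
We compare each of the two parts with $F$.

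\subsubsection{The positive part}

Call a cell \emph{balanced} if $1/2\le D_1/D_2\le2$. This means that its middle state lies in the middle third of the interval between the other two. For given $i<j$, that middle third contains at least $(\lambda_j-\lambda_i)/(3\Gamma)-1$ states. Summing the three links on the outer pair of each balanced cell therefore gives
\begin{align}
\frac{F}{3\Gamma}-\E
&\le\sum_{T\text{ balanced}}v_T\big[r(b+\xi)^2+s(a+\eta)^2+rs(a+b+\zeta)^2\big]\nonumber\\
&\le3N+5\sum_{T\text{ balanced}}\pi_T\big[(pr)\,qb^2+(qs)\,pa^2\big].
\label{eq:outer}
\end{align}
The second line uses $(b+\xi)^2\le2b^2+2\xi^2$, its analogue for $a+\eta$, and $(a+b+\zeta)^2\le3(a^2+b^2+\zeta^2)$.

Now $pr=e^{-D_1(Y_1+Y_2)}$ and $qs=e^{-D_2(Y_1+Y_2)}$. In a balanced cell, both $(pr)^3$ and $(qs)^3$ are therefore at most $pqrs$. For $z\ge0$ and $\delta>0$, the arithmetic--geometric mean inequality gives $z\le\delta+4z^3/(27\delta^2)$. Hence the last sum in Eq.~(\ref{eq:outer}) is at most
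\[
\delta\sum_{T\text{ balanced}}B_T+\frac{4M}{27\delta^2}.
\]

Consider a link whose states differ by $D$ in $\lambda$. For it to be a base link of a balanced cell, the third state must lie within $2D$ of its nearer end. There are at most $2D$ such states on each side, so $\sum_{T\text{ balanced}}B_T\le4F$. Thus
\[
\frac{F}{3\Gamma}\le\E+3N+20\delta F+\frac{20M}{27\delta^2}.
\]
Choosing $\delta=1/(120\Gamma)$ yields
\begin{equation}
F\le C_0(\E+M+N),\qquad C_0=64000\,\Gamma^3 .
\label{eq:positive}
\end{equation}

\subsubsection{The exceptional cells}

Set $\epsilon=1/(24C_0)$ and $\Lambda=\ln[2/(3\epsilon)]>2$. In an exceptional cell, $-\ln r$ and $-\ln s$ both exceed $\Lambda$. With $\rho=D_1/D_2$, we have $\ln p=\rho\ln s$ and $\ln q=\rho^{-1}\ln r$. Writing $t=(\rho+\rho^{-1})/2\ge1$ and using $e^{t-1}\ge t$, we find
\[
\sqrt{pq}\le e^{-\Lambda t}\le\frac{e^{-\Lambda}}{t^2}
\le\frac{3\epsilon}{2}\min\{1,\,4\rho^2,\,4\rho^{-2}\}.
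\]

Again fix a base link whose states differ by $D$. The $n$th state beyond either end lies at distance at least $n$ from that end. Summing the minimum above over all choices of the third state gives at most
\[
2\sum_{n\ge1}\min\{1,4D^2/n^2\}\le2\int_0^\infty\min\{1,4D^2/z^2\}\,dz=8D .
\]
It follows that
\begin{equation}
\sum_{T\text{ exceptional}}\sqrt{pq}\,B_T\le12\,\epsilon F .
\label{eq:negative}
\end{equation}

Combining Eqs.~(\ref{eq:alleasy}), (\ref{eq:positive}), and (\ref{eq:negative}),
\[
\|Lf\|^2\ge\Big(\frac{\epsilon}{C_0}-12\epsilon^2\Big)F=\frac{F}{48C_0^2}.
\]
Since $\lambda_j-\lambda_i\ge j-i$, Eq.~(\ref{eq:dual}) proves Eq.~(\ref{eq:result2}) with $C=2\times10^{11}$. We have not tried to optimize this constant.

\subsection{Efficiency of the complete simulation}

We recommend drawing the number of attempts in each iteration from a Poisson distribution with mean $n$. A fixed number has a parity defect: if all energies coincide, every swap is accepted and half of the permutations cannot be reached. The Poisson update has operator $R_n=\exp[-n(I-P)]$, and it preserves $\pi(X,S)$ exactly for every $n$.

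In this subsection, norms refer to the joint distribution $\pi(X,S)$. Let $G$ denote exact independence sampling, which is the conditional expectation given $X$. Let $Q$ be any configuration update that preserves $\pi(X,S)$, reversible or not. For an iteration with operator $W$, let $\varrho(W)$ be its norm on functions of mean zero. This is the largest equilibrium correlation between any two observables one iteration apart.

\medskip\noindent{\bf Result 3.} \emph{For every such $Q$,}
\begin{equation}
1-\varrho(QR_n)^2\ \ge\ \big(1-e^{-2n/\tau_*}\big)\,\big[1-\varrho(QG)^2\big].
\label{eq:result3}
\end{equation}

Indeed, put $\theta=e^{-2n/\tau_*}$. Applying the spectral gap bound at each fixed $X$ and then averaging gives, for any $g$,
\[
\|R_ng\|^2\le\|Gg\|^2+\theta\|g-Gg\|^2=(1-\theta)\|Gg\|^2+\theta\|g\|^2 .
\]
Take $g=Q^*f$, where $Q^*$ is the adjoint of $Q$ and $f$ has mean zero and norm one. Then $\|g\|\le1$. Since $R_n$ and $G$ are self-adjoint, maximizing over $f$ gives $\varrho(QR_n)^2\le(1-\theta)\varrho(QG)^2+\theta$, which is Eq.~(\ref{eq:result3}).

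The guarantee is multiplicative, so it remains informative when the dynamics is very slow. A mean of $3\tau_*$ attempts retains more than $99.7\%$ of the ideal value of $1-\varrho^2$. With harmonic selection and bounded $\Gamma$, this costs $O(K\log K)$ operations per iteration.

One can also generate a permutation without an equilibrium starting point. The sorted permutation maximizes Eq.~(\ref{eq:pi}), so its probability is at least $1/K!$. Starting there, the total variation distance from $\pi$ after $R_n$ is at most $\frac12\sqrt{K!}\,e^{-n/\tau_*}$. For bounded $\Gamma$ and fixed accuracy, harmonic selection therefore samples Eq.~(\ref{eq:pi}) from scratch in $O(K^2\log^2K)$ expected operations. This improves on the $\widetilde O(K^3)$ cost of the general method~\cite{cgvy} for these distributions.

\section{Model Illustration}
\label{sec:model}

Two solvable models show how little room is left in these bounds.

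\medskip\noindent{\bf Result 4.} \emph{On any strictly increasing ladder, every fixed pair distribution has}
\begin{equation}
\tau_*\ge\frac{3}{128}\,K\lfloor\log_2K\rfloor .
\label{eq:result4}
\end{equation}
\emph{Uniform selection has $\tau_*\ge K(K-1)/4$, and selection restricted to neighbors has $\tau_*\ge K(K^2-1)/12$.}

\medskip
Choose a block $\mathcal B$ of $m\ge2$ consecutive indices. Give the replicas in $\mathcal B$ a common value of $y$, and let every other difference $y_{\nu+1}-y_\nu$ tend to infinity. In the limit, $\pi$ is uniform over permutations of $\mathcal B$ and fixes all other replicas.

Let $f$ be the state index of one chosen replica in $\mathcal B$. Its variance tends to $(m^2-1)/12$. The form $\E_{ij}(f)$ tends to $(j-i)^2/m$ if $i,j\in\mathcal B$, and to zero otherwise. Therefore
\begin{equation}
\frac{m}{\tau_*}\le\frac{12}{m^2-1}\sum_{i<j\text{ in }\mathcal B}\alpha_{ij}(j-i)^2 .
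\label{eq:block}
\end{equation}
Taking $m=2$ gives the bound for uniform selection. Taking $m=K$ gives the bound for neighbors.

For a general distribution, sum Eq.~(\ref{eq:block}) over $\lfloor K/m\rfloor$ disjoint blocks. Since $m\lfloor K/m\rfloor\ge K/2$ and $m^2-1\ge3m^2/4$,
\[
\frac{K}{2\tau_*}\le16\sum_{0<j-i<m}\alpha_{ij}\frac{(j-i)^2}{m^2}.
\]
Now sum over $m=2,4,\dots,2^{\lfloor\log_2K\rfloor}$. For each pair, the sum of $(j-i)^2/m^2$ over powers of two $m>j-i$ is at most $4/3$. The right-hand sides thus total at most $64/3$, which proves Eq.~(\ref{eq:result4}). Each scale of separation needs its own share of the proposals, and this is the origin of the logarithm.

For bounded $\Gamma$, Results 2 and 4 determine the worst-case relaxation time up to constants. It is $\Theta(K^2)$ for uniform selection and $\Theta(K\log K)$ for harmonic selection.

The second model shows that some condition on the ladder is necessary. Let $K$ be even. Put $\lambda_i=0$ and $y_i=0$ for $i\le K/2$, and put $\lambda_i=1$ and $y_i=Y$ otherwise. Let $f$ indicate that at least one replica is in the opposite half of the ladder from its index. Let $\varpi$ be the probability that exactly one pair is displaced in this way. As $Y\to\infty$, $\Var f/\varpi\to1$.

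From a permutation with one displaced pair, only the swap of that pair changes $f$. By symmetry, its two states are uniformly distributed over $K^2/4$ possibilities. Hence $\sum\alpha_{ij}\E_{ij}(f)\le4\varpi/K^2$, and $\tau_*\ge K^2/4$ for every fixed pair distribution. On unrestricted ladders, Result 1 is therefore optimal to within a logarithmic factor.

\section{Applications}
\label{sec:app}

\subsection{Parallel tempering}

The bounds make no assumption about the density of states. They hold for bimodal energy distributions and near phase transitions. For geometrically spaced temperatures, $\Gamma<T_{\max}/T_{\min}$, so Result 2 applies with a fixed constant as replicas are added over a given range.

Result 1 also turns the empirical rule of Ref.~\cite{cs} into a guarantee. For $K=100$, it gives $\tau_*<1.2\times10^5$. A Poisson number of attempts with mean $K^3$ then reduces the equilibrium correlation of every function of the permutation, at fixed $X$, below $3\times10^{-4}$.

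\subsection{Other one-parameter families}

Equation~(\ref{eq:linear}) includes exchange in pressure, chemical potential, or pH at fixed temperature, as well as linear alchemical coupling. It also includes harmonic umbrellas with a common spring constant along one nonperiodic coordinate $z(x)$. In that case, the term quadratic in $z$ belongs to $u_0$, and the remaining term is linear in the umbrella center.

Taking $\lambda_i=i$ and $y_\nu=2\beta\nu$ gives the Mallows model $\pi(\sigma)\propto\exp[-\beta\sum_i(\sigma(i)-i)^2]$, with $\Gamma=1$. Its random transposition Metropolis chain therefore has relaxation time $O(K^2)$, and the harmonic chain has relaxation time $O(K\log K)$, uniformly over all $\beta\ge0$.

\subsection{Periodic and multidimensional umbrella sampling}

No bound depending only on $K$ can cover general Hamiltonian exchange. Consider three periodic umbrellas with reduced bias $-Y\cos(\phi-\phi_k)$, centered at $0^\circ$, $120^\circ$, and $240^\circ$. Place the replicas at $60^\circ$, $180^\circ$, and $300^\circ$.

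Two permutations have total reduced bias $-3Y/2$, and they differ by a cyclic exchange of all three replicas. Every pair swap from either one raises the bias to zero. As $Y\to\infty$, each has probability approaching $1/2$ but is left with probability $e^{-3Y/2}$ per attempt. Thus $\tau_*=\infty$. Periodic umbrellas of this form were used in the two-dimensional example of Ref.~\cite{cs}, so the swap count in such simulations must still be checked empirically.

\section{Discussion}
\label{sec:disc}

For reduced potentials linear in one parameter, the Gibbs update of the replica permutation can be replaced by a short sequence of ordinary swaps with a provably small loss of efficiency. The required number of attempts is $O(K^2\log K)$ on any ladder. It falls to $O(K\log K)$ with harmonic selection on ladders with comparable spacings, which is the best order attainable with a fixed pair distribution.

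The two upper bounds serve different purposes. Equation~(\ref{eq:result1}) has a small constant and can be used directly to choose the number of attempts. The constant we obtain in Result 2 is far too large for that use, and Result 2 should be read as a statement about scaling. An equal mixture of uniform and harmonic proposals has a relaxation time at most twice the smaller of the two, because its Dirichlet form is their average. We suggest this mixture as a default.

The near-linear bound concerns correlations at equilibrium. We have not proved near-linear convergence in total variation from an arbitrary permutation. Nonlinear alchemical paths, such as soft-core potentials, fall outside Eq.~(\ref{eq:linear}). Finally, Result 3 compares the swap update with exact independence sampling. It does not rank independence sampling against non-reversible schemes~\cite{syed}, and it cannot remove barriers in configuration space that exact independence sampling would also face.

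\end{document}
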